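\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\croc}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}{Assumption}

\title[A short proof of bulk stability]{A short proof of bulk stability for planar stochastic chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Agazzi and Laurence on the stability in the bulk of two-species stochastic mass-action systems. The energy function is defined by one formula for all scaling regimes: a power of the first coordinate, plus a smooth corrector along each divergent curve, multiplied by the exponential of a primitive of the angular drift. It satisfies a point-wise geometric drift inequality, even on the divergent curves. The proof needs no limit theorem for the process, no martingale estimate and no patching.
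\end{abstract}

\maketitle

\section{Introduction}

Positive recurrence of a stochastic chemical reaction network (CRN) is usually proved by finding an energy function that decreases on average at large states. Near the axes, this can be difficult or impossible even when the deterministic model is stable~\cite{AM,ACKN}. In the bulk, where all species are abundant, the entropy is the standard choice for strongly endotactic networks~\cite{ACKN}. A power of the entropy is also used in the recent work~\cite{AACLM} on weakly reversible planar networks; see~\cite{CC,Peng} for an arbitrary number of species.

Agazzi and Laurence found in~\cite{AL25} a network which is stable for a different reason. Its deterministic flow escapes to infinity along a line in the bulk, but this line repels nearby trajectories, and the noise keeps the Markov chain from following it. In~\cite[Theorem~4.1]{AL} they turned this mechanism into a general criterion for two species, expressed through the singular points at infinity of the vector field.

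Their proof, the only one we know of, divides the bulk into regions. Near a repulsive divergent curve, it shows that the rescaled process and its exit time converge to an Ornstein--Uhlenbeck process and its exit time, the diagonal and sub-diagonal cases being treated separately. Near an attractive curve, it confines the process for a polynomially long time by Freedman's inequality. Further functions are built in the regions between the curves, and the pieces are then patched together.

We prove the same theorem with the single function
\begin{equation}\label{e:V}
	V(x)=\Big(x_1^b+\sum_j B_j(x)\Big)e^{-a\phi(x)},\qquad
	\phi(x)=\frac1{x_1}\int_0^{x_2}f(x_1,z)\,\mathrm{d}z.
\end{equation}
Here $f$ is the angular drift per jump, $a$ is a large constant, and there is one corrector $B_j$ for each divergent curve. The main observation is that the factor $e^{-a\phi}$ contributes $-af^2$ to the normalized drift of $V$, on all scales at once. It therefore absorbs any bounded error outside the zeros of $f$, including the error made by cutting off the correctors. The only tools are Taylor's formula, dominated convergence and compactness. The conclusion is also stronger than in~\cite{AL}: the generator $\A$ satisfies $\A V\leq-\beta V$ point-wise, so the first jump can serve as the stopping time.

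Several ingredients come from earlier work. The criterion, the rescaled distance to a central curve, the Ornstein--Uhlenbeck operator that governs it, and the use of a negative power of that distance are taken from~\cite{AL25,AL}. The factor $e^{-a\phi}$ is a global version of the monotone functions used in the drift regions of~\cite{AL}. For diffusions, point-wise Lyapunov functions around an unstable trajectory were constructed in~\cite{AKM,HM}, and our Lemma~\ref{l:Profile} is close to~\cite[Lemma~7.1]{BL}, where a concave cap is added to an inverse distance. Lemma~\ref{l:Curve} is the classical antifunnel argument~\cite{HW}, and ordering monomials along subsequences is the method of tiers~\cite{And,AK}. No result of these papers is assumed below.

Sections~\ref{s:Model} and~\ref{s:Poincare} recall the model and its singular points, and Section~\ref{s:Main} states the theorem. The correctors are built in Section~\ref{s:Rep} and the function $\phi$ is studied in Section~\ref{s:Drift}. Section~\ref{s:Proof} combines the two.

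\section{Model and notations}\label{s:Model}

\subsection{Chemical reaction networks}
We consider two species $S_1,S_2$ and a finite set $\mathcal R$ of reactions. A reaction $\nu$ has a source complex $y_\nu\in\N^2$, a reaction vector $\xi^\nu\in\mathbb Z^2\setminus\{0\}$ with $y_\nu+\xi^\nu\in\N^2$, and a rate constant $\kappa_\nu>0$. As in~\cite{AL}, each species occurs in some source complex. The process $(X(t))$ on $\N^2$ has generator
\[
	\A g(x)=\sum_{\nu}\lambda_\nu(x)\,\delta_\nu g(x),\qquad
	\lambda_\nu(x)=\kappa_\nu\prod_{i=1}^2x_i(x_i-1)\cdots(x_i-y_{\nu,i}+1),
\]
where $\delta_\nu g(x)=g(x+\xi^\nu)-g(x)$. The drift of a source complex $y$ is $d(y)=\sum_{\nu:\,y_\nu=y}\kappa_\nu\xi^\nu$, and $y$ is a \emph{ghost complex} if $d(y)=0$.

We use the same change of time everywhere. For $x\in\R_{>0}^2$, with $x^y=x_1^{y_1}x_2^{y_2}$, set
\[
	\Lambda(x)=\sum_\nu\kappa_\nu x^{y_\nu},\qquad
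	p_\nu(x)=\frac{\kappa_\nu x^{y_\nu}}{\Lambda(x)},\qquad
	m(x)=\sum_\nu p_\nu(x)\xi^\nu,\qquad \hA=\frac1\Lambda\A.
\]
The $p_\nu$ form a probability vector, and differentiation gives
\begin{equation}\label{e:dp}
	x_i\partial_ip_\nu=\sum_{\nu'}(y_{\nu,i}-y_{\nu',i})\,p_\nu p_{\nu'}.
\end{equation}

\subsection{Polytope}
For $\gamma\in[0,1]$, let $\mathcal C_\gamma$ be the set of source complexes maximizing $y_1+\gamma y_2$, and $\mathcal R_\gamma$ the set of reactions with source in $\mathcal C_\gamma$. Our index $\gamma$ stands for the direction $\omega=(1,\gamma)$ of~\cite{AL}. The set
\[
	\Gamma=\{\gamma\in(0,1):|\mathcal C_\gamma|>1\}\cup\{1\}
\]
is finite. We call $y$ a \emph{sub-diagonal vertex} if $\mathcal C_\gamma=\{y\}$ for some $\gamma\in(0,1)$. The elements of $\mathcal C_\gamma$ have distinct second coordinates. By moving $\gamma$ slightly, one sees that the element with the smallest second coordinate is a sub-diagonal vertex if $\gamma>0$, and that the element with the largest one is a sub-diagonal vertex if $\gamma<1$.

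\subsection{Dissipation and energy function}
The numbers $b\geq1$ and $M>0$ are fixed. An \emph{energy function} is a function $V:\N^2\to\R_+$ tending to infinity with $\|x\|$. It is \emph{$b$-dominated on the boundary} of the state space if, for every $L$, the ratio $V(x)/\|x\|^b$ lies between two positive constants at all large states with $\min(x_1,x_2)\leq L$. We look for dissipation in
\[
	\mathcal T(K',M)=\{x\in\N^2:K'\leq x_2\leq Mx_1\},
\]
the region written $\mathcal T((1,0),(1,1);K',M)$ in~\cite{AL}.

A \emph{bulk sequence} is a sequence of states with $x_2\leq Mx_1$ and $x_2\to\infty$. We omit its index, and limits and the symbols $O$, $o$ refer to this sequence unless a region is specified. Along a bulk sequence, both coordinates vary by a factor $1+o(1)$ on the segments $[x,x+\xi^\nu]$, and
\begin{equation}\label{e:Gen}
	\hA g=\sum_\nu\big(p_\nu+O(1/x_2)\big)\,\delta_\nu g.
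\end{equation}

\section{The Poincar\'e compactification}\label{s:Poincare}

Let $\gamma\in(0,1]$. Set $\iota=1$ if $\gamma=1$ and $\iota=0$ otherwise, so that $r^{\gamma-1}\to\iota$ as $r\to\infty$. For $u>0$, define
\[
	\Delta^\gamma(u)=\sum_{y\in\mathcal C_\gamma}u^{y_2}d(y),\qquad
	\Lambda^\gamma(u)=\sum_{\nu\in\mathcal R_\gamma}\kappa_\nu u^{y_{\nu,2}}.
\]
Let $p_\nu^\gamma(u)=\kappa_\nu u^{y_{\nu,2}}/\Lambda^\gamma(u)$ for $\nu\in\mathcal R_\gamma$, and $p_\nu^\gamma=0$ for the other reactions. Dividing the numerator and the denominator of $p_\nu$ by the top power of $r$ shows that, as $r\to\infty$,
\begin{equation}\label{e:Limit}
	p_\nu(r,ur^\gamma)\to p_\nu^\gamma(u),\qquad
	m(r,ur^\gamma)\to m^\gamma(u):=\frac{\Delta^\gamma(u)}{\Lambda^\gamma(u)},
\end{equation}
together with the derivatives in $u$, uniformly on compact subsets of $(0,\infty)$.

\begin{definition}[\cite{AL}, Section~3]
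The compactification at $\gamma$ consists of the polynomials
\[
	F_\gamma(u)=(1+\iota u^2)\big(\Delta_2^\gamma(u)-\iota u\Delta_1^\gamma(u)\big),\qquad
	G_\gamma(u)=\Delta_1^\gamma(u)+\iota u\Delta_2^\gamma(u).
\]
A \emph{singular point} is a pair $(\gamma,u_*)\in(0,1]\times(0,\infty)$ with $F_\gamma(u_*)=0$. It is \emph{convergent} if $G_\gamma(u_*)<0$, \emph{divergent} if $G_\gamma(u_*)>0$, \emph{attractive} if $F_\gamma'(u_*)<0$ and \emph{repulsive} if $F_\gamma'(u_*)>0$.
\end{definition}

At a singular point we have
\begin{equation}\label{e:G}
	G_\gamma(u_*)=(1+\iota u_*^2)\,\Delta_1^\gamma(u_*),
\end{equation}
so $m_1^\gamma(u_*)$ has the sign of $G_\gamma(u_*)$. We say that a bulk sequence \emph{approaches} $(\gamma,u_*)$ if $x_2/x_1^\gamma\to u_*$.

\section{Main result and strategy of the proof}\label{s:Main}

\subsection{Main result}
The hypotheses are those of~\cite[Theorem~4.1]{AL}, in two groups. The first gathers the exclusion of ghost complexes and Assumptions~1, 3 and~5 of that paper. The second gathers its Assumptions~2 and~4.

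\begin{assumption}\label{a:Drift}
There is no ghost complex. For $\gamma\in\Gamma$, the polynomial $F_\gamma$ has finitely many positive zeros, and $G_\gamma/F_\gamma$ has a finite limit at $0^+$ and, if $\gamma<1$, at $+\infty$.
\end{assumption}

\begin{assumption}\label{a:Sing}
Every singular point with $\gamma\in\Gamma$ satisfies $F_\gamma'(u_*)G_\gamma(u_*)\neq0$. If it is divergent, then $F_\gamma'(u_*)>0$ when $\gamma<1$, and $F_\gamma'(u_*)>b\,G_\gamma(u_*)$ when $\gamma=1$.
\end{assumption}

\begin{theorem}\label{t:Main}
Let $b\geq1$ and $M>0$. Under Assumptions~\ref{a:Drift} and~\ref{a:Sing}, there are an energy function $V$, $b$-dominated on the boundary, and constants $K>K'>0$ and $\beta,C>0$ such that, for all $x\in\mathcal T(K',M)$ with $\|x\|\geq K$,
\begin{equation}\label{e:Main}
	\A V(x)\leq-\beta V(x)\leq-\beta.
\end{equation}
For these states, the time $\tau>0$ of the first jump satisfies
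\begin{equation}\label{e:Stopped}
	\E_x\big(V(X(\tau))-V(x)\big)\leq-\beta\,\E_x(\tau),\qquad\E_x(\tau)\leq C,
\end{equation}
and $(X(t\wedge\tau))$ stays in $\mathcal T(K',M)$, except for the last jump when a single reaction leads from $x$ out of this set.
\end{theorem}

\begin{remark}
The exception concerns states within one jump of the edge of the region, for which~\cite[Remark~4.4]{AL} likewise allows the edge to be moved slightly. It cannot be avoided. If the reaction $\nu$ leads from $x$ out of the region and $\tau'$ is any stopping time that is not almost surely zero, then $\nu$ fires first, no later than $\tau'$, with probability $\lambda_\nu(x)\E_x(\tau\wedge\tau')>0$.
\end{remark}

Theorem~\ref{t:Main} thus contains~\cite[Theorem~4.1]{AL}, where the point-wise inequality $\A V\leq-\beta$ is asserted only in a sub-region along the $x_1$-axis.

\subsection{Comments on the assumptions}
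Assumption~\ref{a:Drift} enters only through the following lemma.

\begin{lemma}\label{l:Vertex}
Every sub-diagonal vertex $y$ satisfies $d_2(y)\neq0$. There are finitely many singular points, and all of them have $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal C_{\gamma_0}=\{y\}$ with $0<\gamma_0<1$, and let $\gamma\leq1$ be maximal with $y\in\mathcal C_\gamma$. Then $\gamma\in\Gamma$ and $\gamma>\gamma_0$, so $y$ has the smallest second coordinate in $\mathcal C_\gamma$. Hence $\Delta^\gamma(u)=u^{y_2}(d(y)+O(u))$ as $u\to0$. If $d_2(y)=0$, then $d_1(y)\neq0$, $F_\gamma(u)=O(u^{y_2+1})$ and $G_\gamma(u)/u^{y_2}\to d_1(y)$. This contradicts the finite limit of $G_\gamma/F_\gamma$. For $\gamma\in(0,1]\setminus\Gamma$, we have $F_\gamma(u)=d_2(y)u^{y_2}$ for a sub-diagonal vertex $y$, so $F_\gamma$ has no positive zero.
\end{proof}

We never use the condition $F_\gamma'(u_*)\neq0$ at convergent points, and the proof works for every $b>0$.

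\subsection{Strategy of the proof}
Define the \emph{angular drift}
\[
	f(x)=m_2(x)-\frac{x_2}{x_1}\,m_1(x),
\]
and write~\eqref{e:V} as $V=We^{-a\phi}$. We will show that
\[
	x_1\frac{\hA V}{V}=x_1\frac{\hA W}{W}-af^2+o(1),
\]
and that $f$ vanishes asymptotically only at singular points. It is therefore enough that $x_1\hA W/W$ be bounded above everywhere and negative at the singular points. At a convergent point, attractive or not, $W=x_1^b$ has this property. Only the divergent points require a correction.

\section{Repulsive curves}\label{s:Rep}

In this section we prove the following result, for $\gamma<1$ and $\gamma=1$ together.

\begin{proposition}\label{p:Rep}
Let $(\gamma,u_*)$ be a divergent singular point. There is a function $B\geq0$, defined for $x_1$ large and vanishing when $x_2/x_1^\gamma\leq u_*/2$, with the following properties along any bulk sequence.
\begin{enumerate}
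\item[(a)] If the sequence approaches $(\gamma,u_*)$, then
\[
	\delta_\nu B=o(B),\qquad x_1^b=o(x_1^{1-\gamma}B),\qquad\limsup\,x_1^\gamma\frac{\hA B}{B}<0.
\]
\item[(b)] If $x_2/x_1^\gamma$ stays bounded away from $u_*$, then $\delta_\nu B=O(x_1^{b-1})$.
\item[(c)] If the sequence approaches another singular point, then eventually $B=\delta_\nu B=0$.
\end{enumerate}
\end{proposition}

We write $r=x_1$ and $u=x_2/r^\gamma$. The corrector is a fixed profile, evaluated at the rescaled distance to an exact trajectory of the deterministic system.

\subsection{Central curve}
Let $s=m_2/m_1$ be the slope of the vector field, and $s_\infty=\Delta_2^\gamma/\Delta_1^\gamma$. Near $u_*$,
\[
	s_\infty(u)-\iota u=\frac{F_\gamma(u)}{(1+\iota u^2)\Delta_1^\gamma(u)}.
\]
By~\eqref{e:G} and Assumption~\ref{a:Sing},
\begin{equation}\label{e:Theta}
	\theta:=s_\infty'(u_*)=\iota+\frac{F_\gamma'(u_*)}{G_\gamma(u_*)}>\iota(1+b).
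\end{equation}
Choose $\eta\in(0,u_*/2)$ such that, on $I=[u_*-2\eta,u_*+2\eta]$, we have $\Delta_1^\gamma>0$ and $s_\infty(u)-\iota u$ has the sign of $u-u_*$. For $R$ large, $m_1$ is bounded below by a positive constant on the strip $\mathcal H=\{r\geq R,\ u\in I\}$. By~\eqref{e:dp} and~\eqref{e:Limit}, uniformly on $\mathcal H$ as $r\to\infty$,
\begin{equation}\label{e:Slope}
	s=s_\infty(u)+o(1),\qquad r^\gamma\partial_2s=s_\infty'(u)+o(1),\qquad\partial_1s=O(1/r).
\end{equation}

\begin{lemma}\label{l:Curve}
For $R$ large, the equation $h'(r)=s(r,h(r))$ has a solution on $[R,\infty)$, with graph in $\mathcal H$, such that
\[
	h(r)/r^\gamma\to u_*,\qquad h'(r)\to s_\infty(u_*),\qquad h''(r)=O(r^{-\gamma}).
\]
\end{lemma}

\begin{proof}
For $v=h/r^\gamma$ the equation reads $r^\gamma v'=s(r,vr^\gamma)-\gamma r^{\gamma-1}v$, and the right-hand side tends to $s_\infty(v)-\iota v$. Given $\eps\in(0,\eta]$, it is thus positive at $v=u_*+\eps$ and negative at $v=u_*-\eps$ for all $r$ beyond some $R_\eps$. The solution with $v_n(n)=u_*$, run backwards, therefore satisfies $|v_n-u_*|\leq\eps$ on $[R_\eps,n]$. Take $R\geq R_\eta$. By the Arzel\`a--Ascoli theorem, a subsequence of $(v_n)$ converges locally uniformly to a solution $v$ on $[R,\infty)$, and $v(r)\to u_*$. The last two claims follow from~\eqref{e:Slope}, since $h''=\partial_1s+h'\partial_2s$.
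\end{proof}

\subsection{Change of variables}
Set
\[
	\ell(x)=\frac{x_2-h(r)}{r^{\gamma/2}},\qquad\text{so that}\qquad
	\nabla\ell=r^{-\gamma/2}\big(-h'(r),1\big)-\frac{\gamma\ell}{2r}\,(1,0).
\]
Since $\gamma\leq1$, Lemma~\ref{l:Curve} gives, uniformly on $\mathcal H$,
\begin{equation}\label{e:EllBounds}
	\ell=r^{\gamma/2}(u-u_*+o(1)),\qquad\nabla\ell=O(r^{-\gamma/2}),\qquad\nabla^2\ell=O(r^{-3\gamma/2}).
\end{equation}
Let $\mu=m_1^\gamma(u_*)>0$, and consider a bulk sequence approaching $(\gamma,u_*)$. We have $m_2-h'm_1=m_1\,(s(r,x_2)-s(r,h(r)))$. The mean value theorem and~\eqref{e:Slope} then give
\begin{equation}\label{e:Mean}
	r^\gamma\croc{m,\nabla\ell}=(\alpha+o(1))\,\ell,\qquad\alpha:=\mu(\theta-\iota/2)>0.
\end{equation}
Moreover $r^{\gamma/2}\nabla\ell\to(-s_\infty(u_*),1)$, so that
\begin{equation}\label{e:Var}
	r^\gamma\sum_\nu p_\nu\croc{\xi^\nu,\nabla\ell}^2\to\sigma^2:=\sum_\nu p_\nu^\gamma(u_*)\big(\xi_2^\nu-s_\infty(u_*)\xi_1^\nu\big)^2.
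\end{equation}
We have $\sigma^2>0$. Otherwise $\xi_2^\nu=s_\infty(u_*)\xi_1^\nu$ for all $\nu\in\mathcal R_\gamma$, so $s_\infty$ is constant, whereas $\theta>0$.

\subsection{The profile}
The next lemma replaces the exit time estimates of~\cite{AL}.

\begin{lemma}\label{l:Profile}
For every $\eps>0$ there is $N>0$ such that
\[
	\psi(t)=(1+t^2)^{-1/2}+Ne^{-\alpha t^2/\sigma^2}
	\quad\text{satisfies}\quad
	\frac{\sigma^2}2\psi''+\alpha t\psi'\leq-(\alpha-\eps)\psi\quad\text{on }\R.
\]
\end{lemma}

\begin{proof}
We must show that $\mathcal L\psi\leq\eps\psi$, where $\mathcal L\psi=(\frac{\sigma^2}2\psi'+\alpha t\psi)'$. The operator $\mathcal L$ annihilates the Gaussian term. For $\rho(t)=(1+t^2)^{-1/2}$ we have $(t\rho)'=\rho^3$ and $\rho''\leq2\rho^3$, hence $\mathcal L\psi\leq(\sigma^2+\alpha)\rho^3$. This is at most $\eps\rho$ outside a compact interval independent of $N$. On that interval it is at most $\eps Ne^{-\alpha t^2/\sigma^2}$ if $N$ is large.
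\end{proof}

From the formula for $\psi$, for each $j\geq0$,
\begin{equation}\label{e:Psi}
	\psi(t)\geq(1+|t|)^{-1},\qquad|\psi^{(j)}(t)|\leq C_j(1+|t|)^{-1-j}.
\end{equation}

\subsection{Proof of Proposition~\ref{p:Rep}}
Set $k=b-1+3\gamma/2$. By~\eqref{e:Theta},
\[
	2\eps:=\alpha-\iota k\mu=\mu\big(\theta-\iota(1+b)\big)>0.
\]
Take $\psi$ from Lemma~\ref{l:Profile} for this $\eps$. Let $\chi\geq0$ be smooth, equal to $1$ near $u_*$ and to $0$ outside $[u_*-\eta,u_*+\eta]$. For $r\geq R$, define
\[
	B(x)=\chi(u)\,r^k\,\psi(\ell(x)).
\]

(a) Eventually $\chi=1$ at $x$ and at every $x+\xi^\nu$. We have $(1+\xi_1^\nu/r)^k=1+k\xi_1^\nu/r+O(r^{-2})$ and, by~\eqref{e:EllBounds}, $\delta_\nu\ell=\croc{\xi^\nu,\nabla\ell}+O(r^{-3\gamma/2})$. By~\eqref{e:Psi}, the first three derivatives of $\psi$ are $O(\psi(\ell))$ on $[\ell-1,\ell+1]$. With $\psi$ and its derivatives evaluated at $\ell$, Taylor's formula gives
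\[
	r^{-k}\delta_\nu B=\croc{\xi^\nu,\nabla\ell}\,\psi'+\frac12\croc{\xi^\nu,\nabla\ell}^2\,\psi''+\frac{k\xi_1^\nu}{r}\,\psi+O(r^{-3\gamma/2}\psi).
\]
In particular $\delta_\nu B=O(r^{-\gamma/2}B)=o(B)$, and the error term of~\eqref{e:Gen} contributes $O(r^{-3\gamma/2}B)$ to $\hA B$. We now sum against $p_\nu$ and use~\eqref{e:Mean}, \eqref{e:Var} and $|\ell\psi'|+|\psi''|=O(\psi)$:
\[
	r^{\gamma-k}\hA B=\alpha\ell\psi'+\frac{\sigma^2}2\psi''+\iota k\mu\,\psi+o(\psi)\leq(-\eps+o(1))\,\psi.
\]
Thus $\limsup r^\gamma\hA B/B\leq-\eps$. Finally $\ell=o(r^{\gamma/2})$, so $r^{1-\gamma-b}B\geq r^{\gamma/2}/(1+|\ell|)\to\infty$.

(b) The function $B$ vanishes outside $\mathcal H$. On a part of $\mathcal H$ where $u$ is bounded away from $u_*$, \eqref{e:EllBounds} and~\eqref{e:Psi} give $\psi(\ell)=O(r^{-\gamma/2})$ and $\psi'(\ell)=O(r^{-\gamma})$. As $\nabla u=O(r^{-\gamma})$, we obtain $\nabla B=O(r^{k-3\gamma/2})=O(r^{b-1})$ there. It remains to integrate along $[x,x+\xi^\nu]$.

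(c) Along such a sequence, $u$ tends to $0$, to $\infty$ or to another zero of $F_\gamma$. None of these limits lies in $I$.\qed

\section{Drift regions}\label{s:Drift}

All the regions between the singular curves are handled by the function $\phi$ of~\eqref{e:V}, which we consider on the cone $\mathcal D=\{x\in\R^2:0<x_2\leq(M+1)x_1\}$.

\begin{proposition}\label{p:Drift}\leavevmode
\begin{enumerate}
\item[(a)] The function $\phi$ is bounded on $\mathcal D$, and along any bulk sequence
\[
	\delta_\nu\phi=O(1/x_1),\qquad x_1\hA\phi=f^2+o(1).
\]
\item[(b)] A bulk sequence along which $f\to0$ has a subsequence approaching a singular point.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $f$ is a polynomial in the $p_\nu$ and $x_2/x_1$. Such polynomials are bounded on $\mathcal D$, and by~\eqref{e:dp} their class is stable under $x_1\partial_1$ and $x_2\partial_2$. Hence each $x_1^ix_2^j\partial_1^i\partial_2^jf$ is bounded on $\mathcal D$. Write
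\[
	\phi(x)=\frac{x_2}{x_1}\int_0^1f(x_1,tx_2)\,\mathrm{d}t=\int_0^{x_2/x_1}f(x_1,tx_1)\,\mathrm{d}t.
\]
Differentiating the first expression gives $\partial_1^i\partial_2^j\phi=O(x_1^{-1-i}x_2^{1-j})$ on $\mathcal D$. Thus $\phi=O(1)$, $\nabla\phi=O(1/x_1)$ and $\nabla^2\phi=O(1/(x_1x_2))$. It follows that $\delta_\nu\phi=O(1/x_1)$ and, by~\eqref{e:Gen},
\[
	x_1\hA\phi=x_1\croc{m,\nabla\phi}+O(1/x_2)=f^2+m_1\croc{x,\nabla\phi}+O(1/x_2),
\]
where we used $x_1m=m_1x+(0,x_1f)$ and $x_1\partial_2\phi=f$.

It remains to see that $\croc{x,\nabla\phi}\to0$. Put $g(x)=\croc{x,\nabla f(x)}$. The radial derivative does not act on $x_2/x_1$, so the second expression for $\phi$ gives
\[
	|\croc{x,\nabla\phi}|\leq\int_0^M|g(x_1,tx_1)|\,\mathrm{d}t.
\]
With $|y|=y_1+y_2$, Relation~\eqref{e:dp} yields
\[
	g=\sum_{\nu,\nu'}\big(|y_\nu|-|y_{\nu'}|\big)\,p_\nu p_{\nu'}\Big(\xi_2^\nu-\frac{x_2}{x_1}\xi_1^\nu\Big).
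\]
If $|y_\nu|\neq|y_{\nu'}|$, one of the two reactions is outside $\mathcal R_1$. By~\eqref{e:Limit}, $g(x_1,tx_1)\to0$ as $x_1\to\infty$ for each $t>0$. Since $g$ is bounded, dominated convergence concludes.

(b) Along a subsequence, $\log x_2/\log x_1$ tends to some $\gamma\in[0,1]$, and $u=x_2/x_1^\gamma$ tends to some $u_*\in[0,\infty]$. If $0<u_*<\infty$, then $\gamma>0$ because $x_2\to\infty$. By~\eqref{e:Limit}, $f$ tends to a positive multiple of $F_\gamma(u_*)$, so $(\gamma,u_*)$ is a singular point.

We now exclude the other values of $u_*$. If $u_*=0$, then again $\gamma>0$. If $u_*=\infty$, then $\gamma<1$ because $x_2\leq Mx_1$. In both cases $x_2/x_1\to0$. Let $y\in\mathcal C_\gamma$ have the smallest second coordinate in the first case, and the largest in the second. Then $y$ is a sub-diagonal vertex. For any other source complex $y'$, the ratio $x^{y'}/x^y$ tends to $0$: it equals $u^{y_2'-y_2}$ if $y'\in\mathcal C_\gamma$, and $x_1^{-c+o(1)}$ for some $c>0$ otherwise. Hence $f$ tends to a positive multiple of $d_2(y)$, which is not zero by Lemma~\ref{l:Vertex}.
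\end{proof}

\section{Combination of the estimates}\label{s:Proof}

\subsection{The corrected power}
Let $B_1,\dots,B_q$, with $q\geq0$, be the correctors of the divergent singular points. For $x_1$ large, set
\[
	W=x_1^b+\sum_{j=1}^qB_j,\qquad Q=x_1\frac{\hA W}{W}.
\]

\begin{lemma}\label{l:W}
Along any bulk sequence, $\delta_\nu W=o(W)$ and $\limsup Q<\infty$. If the sequence approaches a singular point, then $\limsup Q<0$.
\end{lemma}

\begin{proof}
It suffices to show that any subsequence has a further subsequence with these properties. We may thus assume that the sequence approaches a divergent point, or that Proposition~\ref{p:Rep}(b) applies to every $B_j$.

In the first case, let $B$ be the corrector of that point and $Z=x_1^{1-\gamma}B\geq B$. By Proposition~\ref{p:Rep}(c), the other correctors play no role. By Proposition~\ref{p:Rep}(a), $\delta_\nu W=o(W)$ and $x_1^b=o(Z)$. Eventually $W\leq2Z$ and, for some $c>0$,
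\[
	x_1\hA W\leq O(x_1^b)-cZ\leq-cZ/2\leq-cW/4.
\]

In the second case, $\delta_\nu W=O(x_1^{b-1})=O(W/x_1)$, so $Q$ is bounded. If the sequence approaches a singular point $(\gamma,u_*)$, that point is convergent by Assumption~\ref{a:Sing}. Proposition~\ref{p:Rep}(c) and~\eqref{e:G} then give $Q\to b\,m_1^\gamma(u_*)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Main}}
We claim that, for some large integer $a$,
\begin{equation}\label{e:Choice}
	Q-af^2\leq-1/a\qquad\text{on }\mathcal T(a,M).
\end{equation}
If not, choose for every large $a$ a state where this fails. These states form a bulk sequence with $Q>af^2-1/a$. Since $Q$ is bounded above by Lemma~\ref{l:W}, we get $f\to0$. By Proposition~\ref{p:Drift}(b), a subsequence approaches a singular point. Along it $\liminf Q\geq0$, which contradicts Lemma~\ref{l:W}.

Fix such an $a$. Define $V=We^{-a\phi}$ at the states of $\mathcal D$ where $W$ is defined, and $V=\|x\|^b$ at all other states. Since $\phi$ is bounded, $V\geq c\|x\|^b$ for some $c>0$. The correctors vanish at large states with $x_2\leq L$, and large states with $x_1\leq L$ lie outside $\mathcal D$. So $V$ is an energy function, $b$-dominated on the boundary.

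Along any bulk sequence, the formula $V=We^{-a\phi}$ eventually holds at $x$ and at every $x+\xi^\nu$. Lemma~\ref{l:W} and Proposition~\ref{p:Drift}(a) give
\[
	\frac{\delta_\nu V}{V}=\frac{\delta_\nu W}{W}+\Big(1+\frac{\delta_\nu W}{W}\Big)\big(e^{-a\delta_\nu\phi}-1\big)
	=\frac{\delta_\nu W}{W}-a\,\delta_\nu\phi+o(1/x_1),
\]
and therefore, with~\eqref{e:Choice},
\[
	x_1\frac{\hA V}{V}=Q-af^2+o(1)\leq-\frac1a+o(1).
\]
As the sequence is arbitrary, $x_1\hA V\leq-V/(2a)$ on $\mathcal T(K',M)$ for $K'$ large. Since $S_1$ occurs in a source complex, $\Lambda(x)\geq\kappa_*x_1$ there, with $\kappa_*=\min_\nu\kappa_\nu$. This proves~\eqref{e:Main}, with $\beta=\kappa_*/(2a)$ and with $K>K'$ so large that $V\geq1$ for $\|x\|\geq K$.

For $K'$ large, every $\lambda_\nu$ is at least $\kappa_*$ on $\mathcal T(K',M)$. The time $\tau$ of the first jump then satisfies
\[
	\E_x(\tau)=\Big(\sum_\nu\lambda_\nu(x)\Big)^{-1}\leq\frac1{\kappa_*},\qquad
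	\E_x\big(V(X(\tau))-V(x)\big)=\A V(x)\,\E_x(\tau),
\]
which gives~\eqref{e:Stopped}. Finally, the stopped process visits only $x$ and one of the states $x+\xi^\nu$.\qed

\end{document}
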